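\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{rmq}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\title{Limit theorem for sub-ballistic Random Walks in Dirichlet Environment
with arbitrary jumps in dimension $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}
\subsection{Introduction}

A random walk in random environment can go to infinity with zero speed. On $\Z$ this regime was described by Kesten, Kozlov and Spitzer \cite{KKS}: the rescaled walk converges to the inverse of a stable subordinator. The constants were computed in \cite{ESZ}. In higher dimension a similar theorem holds for the biased walk among random conductances \cite{FK2}, which is reversible. In iid environments, small traps are known to cause zero speed \cite{BRS,FK1}, but limit laws are harder to obtain.

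More is known for the random walk in Dirichlet environment (RWDE), because of its behaviour under time reversal \cite{Sab1,ST1} (see \cite{ST2} for a survey). Consider nearest-neighbour jumps and a non-zero drift in dimension $d\geq3$. The walk follows the drift \cite{Tou2}, and it is ballistic exactly when an explicit exponent $\kappa$ exceeds $1$ \cite{Sab2}. For $\kappa\leq1$ its displacement is $n^{\kappa+o(1)}$ \cite{Bou}. Poudevigne-Auboiron \cite{Pou} proved the annealed limit theorem in this regime, at scale $n^\kappa$ if $\kappa<1$ and $n/\log n$ if $\kappa=1$, with unspecified constants. His proof uses the invariant measure of an accelerated walk, built in \cite{Bou} for $d\geq3$, and the fact that the worst traps are single edges.

Under additional ballisticity conditions, Perrel \cite{Per} studied the fluctuations for $1<\kappa<2$, and Perrel and Sabot \cite{PS} the invariant measure in dimension $2$. For bounded jumps, Slonim characterized directional transience \cite{Slo2} and, on $\Z$, ballisticity \cite{Slo1}.

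In this paper we improve the theorems of \cite{Pou} in three ways.
\begin{itemize}
\item The limit theorem holds for every translation invariant RWDE in dimension $d\geq2$ whose drift exists and is not zero, as soon as its speed vanishes. The jumps may be unbounded, and no ellipticity or ballisticity condition is assumed.
\item We find the scale. Traps can now have any shape and can be nested, which produces logarithmic corrections even for $\kappa<1$.
\item We identify the constants. Once the walk is normalized by its annealed Green function, no unknown constant is left in the limit.
\end{itemize}

\subsection{Definitions and statement of the results}

Let $d\geq2$, let $|\cdot|$ be the sup norm, and let $(\alpha_z)_{z\in\Z^d\setminus\{0\}}$ be non-negative weights. We assume throughout that $\cN=\{z:\alpha_z>0\}$ generates the group $\Z^d$, and that
\[
\sum_z\alpha_z|z|<\infty,\qquad d_\alpha:=\sum_z\alpha_z z\neq0 .
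\]
We choose coordinates with $d_\alpha\cdot e_1>0$, call $x\cdot e_1$ the level of $x$, and set $\ab=\sum_z\alpha_z$.

The edges are the pairs $e=(x,x+z)$ with $z\in\cN$, and $\alpha_e:=\alpha_z$. Under $\Prob$ the vectors $(\omega(x,x+z))_{z\in\cN}$ are iid Dirichlet: each is a family of independent Gamma$(\alpha_z)$ variables divided by its sum. We write $P^\omega_x$ for the law of the Markov chain $(Y_n)$ with transitions $\omega$ started at $x$, and $\Prob_x=\E[P_x^\omega(\cdot)]$ for the annealed law.

\begin{defin}
The renewal times $\tau_1<\tau_2<\dots$ are the times $n\geq1$ such that $Y_i\cdot e_1<Y_n\cdot e_1<Y_j\cdot e_1$ whenever $i<n<j$. We set $\tau_0=0$ and
\[
\cD=\{\forall n\geq1,\ Y_n\cdot e_1>0\},\qquad p_0=\Prob_0(\cD),\qquad c=\frac1{\ab\,p_0^2}.
\]
\end{defin}

\begin{defin}
A trap is a finite set $S$ of at least two sites whose induced directed graph is strongly connected. Let $\partial S$ be the set of edges leaving $S$, and
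\[
\beta(S)=\sum_{e\in\partial S}\alpha_e,\qquad \kappa=\inf_{S\text{ trap}}\beta(S)\in(0,\infty].
\]
A trap is minimal if $\beta(S)=\kappa$. We denote by $r$ the largest length of a chain $S_1\subsetneq\dots\subsetneq S_r$ of minimal traps.
\end{defin}

This form of $\kappa$ comes from \cite{Tou1,Slo1}. We will see that $p_0>0$, and that $1\leq r<\infty$ if $\kappa<\infty$.

For $\kappa\leq1$, let $\cS^\kappa$ be the subordinator with $E[e^{-u\cS^\kappa_t}]=e^{-tu^\kappa}$ and let $\tilde\cS^\kappa$ be its inverse. In particular $\cS^1_t=\tilde\cS^1_t=t$.

\begin{theo}\label{th1}
Assume $\kappa\leq1$ and set
\[
g(n)=\sum_{k=0}^n\Prob_0(Y_k=0),\qquad a_n=\frac{n}{\kappa\,\Gamma(2-\kappa)\,g(n)}.
\]
Under $\Prob_0$ the following processes, indexed by $t\geq0$, converge in law:
\begin{align*}
n^{-1}\tau_{\lfloor a_nt\rfloor}&\to\cS^\kappa_{ct}&&\text{for the $J_1$ topology},\\
n^{-1}\inf\{k:Y_k\cdot e_1\geq a_nt\}&\to\cS^\kappa_{t/(d_\alpha\cdot e_1)}&&\text{for the $M_1$ topology},\\
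a_n^{-1}Y_{\lfloor nt\rfloor}&\to\tilde\cS^\kappa_t\,d_\alpha&&\text{locally uniformly}.
\end{align*}
\end{theo}

\begin{theo}\label{th2}
There is a constant $C_\alpha\in(0,\infty)$ such that
\[
a_n\sim C_\alpha\frac{n^\kappa}{(\log n)^{r-1}}\quad\text{if }\kappa<1,
\qquad\qquad
a_n\sim C_\alpha\frac{n}{(\log n)^{r}}\quad\text{if }\kappa=1.
\]
If $\kappa>1$ the walk has a non-zero speed, so theorem \ref{th1} covers the whole sub-ballistic regime.
\end{theo}

\begin{theo}\label{th3}
Assume that $\kappa\leq1$ and that every minimal trap has two sites. For a minimal trap $\{0,z\}$, merge $0$ and $z$ and delete the two edges between them. Let $G_z$ be the quenched mean number of visits to the merged vertex for the RWDE on this graph started there. Set
\[
\Theta=\sum_{z:\ \{0,z\}\text{ minimal}}\frac{\Gamma(\ab)^2}{\Gamma(\alpha_z)\Gamma(\alpha_{-z})}\,\E[G_z^\kappa].
\]
Then $C_\alpha=2^{1-\kappa}/(\kappa\Gamma(1-\kappa)\Theta)$ if $\kappa<1$, and $C_\alpha=1/\Theta$ if $\kappa=1$.
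\end{theo}

\begin{rmq}
We have $\beta(S)=\sum_z\alpha_z\#\{x\in S:x+z\notin S\}$. So $\beta(S)<2\ab$ forces $S$ to be an arithmetic progression with difference in $\cN$, and extending a progression increases $\beta$. For nearest-neighbour jumps the minimal traps are therefore edges and $r=1$. We recover both theorems of \cite{Pou}, with the value of the constants.

Now take $d=2$, $\alpha_{e_1}=9a$, $\alpha_{2e_1}=12a$, $\alpha_{4e_1}=\alpha_{-4e_1}=\alpha_{e_2}=a$, and no other jump. Up to translation the minimal traps are
\[
\{0,4\}e_1\subset\{0,2,4\}e_1\subset\{0,1,2,3,4\}e_1,
\]
and $\kappa=46a$. For $a<1/46$ the displacement is of order $n^\kappa/(\log n)^2$. So the scale $n^\kappa$ of \cite{Pou} is not the right one in general.
\end{rmq}

\begin{rmq}
Our results are annealed. We do not treat zero drift, nor dimension $1$, where the walk can also be slowed down by traps of unbounded size.
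\end{rmq}

\subsection{Sketch of the proof}

\subsubsection{The renewal times are controlled by the returns to the origin}
Let $K$ be the number of returns to $0$. The measure $(\ab+K)\Prob_0$, which may be infinite, is invariant under the shift of trajectories (lemma \ref{lem:mu}). It replaces the accelerated walk of \cite{Bou,Pou} and gives the Laplace transform of $\tau_2-\tau_1$ (lemma \ref{lem:psi}).

\subsubsection{Nested traps create logarithms}
On a finite graph, a change of variables makes both the Green function and the Dirichlet density almost monomial. The directions that contribute are the chains of minimal traps (lemma \ref{lem:finite}).

\subsubsection{Only small loops matter}
If a loop through $0$ covers many sites, it catches much of the flow coming from infinity and sends it to $0$. By time reversal, the flow that reaches $0$ has bounded mean, even when the environment is weighted by its Green function. So large loops are negligible (lemma \ref{lem:large}).

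\subsubsection{Conclusion}
Two distinct deep traps use disjoint sites, so they are rarely close to each other (lemma \ref{lem:two}). This identifies the Laplace exponent of $\tau_2-\tau_1$ in terms of the Green function, and the theorems follow.

\section{The proof}
\subsection{Time reversal}

For a finite path $\sigma$, let $|\sigma|$ be its length and $\omega_\sigma$ the product of its transition probabilities. Let $N_e$ be its number of crossings of $e$ and $N_x$ its number of departures from $x$. With $(a)_n=a(a+1)\cdots(a+n-1)$,
\begin{equation}\label{eq:polya}
\E[\omega_\sigma]=\frac{\prod_e(\alpha_e)_{N_e}}{\prod_x(\ab)_{N_x}}.
\end{equation}
The same holds for a product over several paths, with the counts added. To \emph{mirror} a path is to reverse it and apply $x\mapsto-x$. This sends each edge to an edge of the same weight. Comparing a path and its reversal in \eqref{eq:polya} is the method of \cite{ST1}.

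Let $H_A\geq0$ be the hitting time of $A$ and $T\geq1$ the first return time to $0$. From now on $\lambda\in(0,\frac12]$ and $s=1-\lambda$, and asymptotics in $\lambda$ are taken as $\lambda\to0$. A loop is a path from $0$ to $0$, possibly of length $0$. For $A\ni0$ set
\[
R_A=E_0^\omega[s^T;T<H_{A^c}],\qquad q_A=1-P_0^\omega(T<H_{A^c}),
\]
\[
G^A=\frac1{1-R_A}=\sum_{\text{loops }\sigma\subset A}s^{|\sigma|}\omega_\sigma,\qquad U_A(\lambda)=\E[G^A].
\]
We omit $A$ when $A=\Z^d$. Note that $q\leq q_A\leq1/G^A$. The \emph{weight} of a loop is $s^{|\sigma|}\omega_\sigma$.

Let $V$ be finite. Through each edge $e$ entering $V$ we inject an independent mass $\gamma_e$ of law Gamma$(\alpha_e)$, which follows the chain until it leaves $V$. Writing $\overline e$ for the head of $e$, the mass that hits $B\subset V$ is
\[
m_V(B)=\sum_{e\text{ entering }V}\gamma_e\,P^\omega_{\overline e}(H_B<H_{V^c}).
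\]
It does not depend on the transition probabilities at the sites of $B$.

\begin{lem}\label{lem:rev}
Let $\gamma$ be a Gamma$(\ab)$ variable independent of $\omega$.
\begin{enumerate}
\item[(a)] The mean mass that leaves $V$ through an edge $e\in\partial V$ is $\alpha_e$.
\item[(b)] For $x\in V$, $m_V(x)$ has the law of $\gamma q_{x-V}$. So it is stochastically between $\gamma q$ and $\gamma$.
\item[(c)] If $0\in V=-V$, then $\E[m_V(0)G^V]\leq\ab+U$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\E[\gamma_e^n]=(\alpha_e)_n$, formula \eqref{eq:polya} stays true if an entering edge carries $\gamma_e$ in place of a transition probability and the denominator is restricted to $V$.

A path that enters $V$ and ends by leaving it through $e$ has as many arrivals as departures at each site of $V$. So mirroring preserves its mean mass. The mirrored paths are all the ways of crossing $-V$ starting with the mirror of $e$. This gives (a).

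For $0\in V$, expand $\E[m_V(0)^jR_V^k]$ as a sum over $j$ paths from outside $V$ to their first visit to $0$, and $k$ excursions from $0$. Mirroring gives $j$ paths from $0$ that leave $-V$ without returning, and $k$ excursions. Only the factor of the site $0$ changes in \eqref{eq:polya}, from $(\ab)_k$ to $(\ab)_{k+j}$. Hence
\[
\E[m_V(0)^jR_V^k]=(\ab+k)_j\,\E[q_{-V}^j\,R_{-V}^k].
\]
For $k=0$ these are the moments of $\gamma q_{-V}$, which determine its law. By translation we get (b). For (c), take $j=1$, sum over $k$ and use $q_V\leq1-R_V$.
\end{proof}

For bounded jumps the next lemma is due to Tournier \cite{Tou2}, together with the zero-one laws of \cite{ZM,Bou,Slo2}. We prove it in our setting in the annex.

\begin{lem}\label{lem:trans}
Almost surely $q>0$. If $\ell\in\Z^d$ and $d_\alpha\cdot\ell>0$, then $\Prob_0$-almost surely $Y_n\cdot\ell$ is bounded below and unbounded above, and
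\begin{equation}\label{eq:flux}
\ab\,\E_0\Big[\Big(\inf_{n\geq1}Y_n\cdot\ell\Big)_+\Big]=d_\alpha\cdot\ell.
\end{equation}
\end{lem}

\subsection{The walk between renewal times}

By \eqref{eq:flux}, $p_0>0$. At a strict record of the level, the environment at and above this level is unexplored, so the record is a renewal with probability $p_0$. The argument of Sznitman and Zerner \cite{SZ} therefore applies. All the $\tau_k$ are finite. For $k\geq1$, the path $(Y_{\tau_k+n}-Y_{\tau_k})_n$ is independent of the path up to $\tau_k$ and has law $\hat\Prob=\Prob_0(\cdot\,|\,\cD)$. Under $\hat\Prob$ the blocks between successive $\tau_k$, $k\geq0$, are iid, and we write $\tau=\tau_1$ and $\Delta=Y_\tau$.

Let $\theta Y=(Y_{n+1}-Y_1)_{n\geq0}$, let $K=\#\{n\geq1:Y_n=0\}$, and define the $\sigma$-finite measure
\[
\mu=(\ab+K)\,\Prob_0 .
\]

\begin{lem}\label{lem:mu}
The measure $\mu$ is invariant under $\theta$, and for every measurable $F\geq0$,
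\begin{equation}\label{eq:kac}
\hat\E\Big[\sum_{t<\tau}F(\theta^tY)\Big]=c\int F\,\dd\mu .
\end{equation}
The number of sites in a block and $\max_{t\leq\tau}|Y_t|$ have finite mean under $\hat\Prob$, and $\hat\E[\Delta]=c\,d_\alpha$.
\end{lem}
\begin{proof}
Let $\sigma$ start at $0$ and let $z\sigma$ be the path that makes the step $z$ and then the steps of $\sigma$. By \eqref{eq:polya},
\[
\frac{\E[\omega_{z\sigma}]}{\E[\omega_\sigma]}=\frac{\alpha_z+N_{(-z,0)}(\sigma)}{\ab+N_{-z}(\sigma)}\leq1.
\]
By martingale convergence, the density of $\Prob_0(Y_1=z,\theta Y\in\cdot)$ with respect to $\Prob_0$ is the same ratio with the total counts, which are finite. If $Y_1=z$ then $K(Y)=N_{-z}(\theta Y)$. Therefore
\begin{equation}\label{eq:step}
\mu(Y_1=z,\ \theta Y\in B)=\E_0[(\alpha_z+N_{(-z,0)})1_B].
\end{equation}
The sum over $z$ of the right side is $\mu(B)$, which proves invariance.

The restriction of $\mu$ to $\cD$ is $\ab p_0\hat\Prob$, and almost every orbit visits $\cD$ infinitely often. So the first return map to $\cD$ preserves $\hat\Prob$, and Kac's formula holds \cite[\S1.5]{Aar}: if $\nu_n$ is the $n$-th return time to $\cD$,
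\[
\int F\,\dd\mu=\ab p_0\,\hat\E\Big[\sum_{t<\nu_1}F\circ\theta^t\Big].
\]
Call $\Sigma(F)$ the left side of \eqref{eq:kac}. We claim that $\Sigma(1_\cD)=1/p_0$. A possible block $\sigma$ has probability $\E[\omega_\sigma]$, and it visits its endpoints once. By \eqref{eq:polya}, the law of a block is unchanged when the order of its steps is reversed. This turns the times $t<\tau$ with $\theta^tY\in\cD$ into the strict records in $(0,\tau]$. Each strict record is a renewal with probability $p_0$, so by the law of large numbers a block contains $1/p_0$ of them on average. This proves the claim.

For integrable $F$, Birkhoff's theorem shows that $n^{-1}\sum_{t<\nu_n}F\circ\theta^t$ converges $\hat\Prob$-almost surely to a limit of mean $\int F\dd\mu/(\ab p_0)$. The renewal times are among the $\nu_n$, and along them the limit is $\Sigma(F)/\Sigma(1_\cD)$. This gives \eqref{eq:kac}, which extends to all $F\geq0$ by monotone convergence.

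Taking $F=1_{K=0}$ bounds the mean number of sites in a block by $c\ab$. Next take $F=|Y_1|$ if the first edge is never used again, and $F=0$ otherwise. By \eqref{eq:step}, $\int F\dd\mu\leq\sum_z\alpha_z|z|$. So the total length of the distinct edges of a block has finite mean, and it bounds $\max_{t\leq\tau}|Y_t|$. Hence almost surely
\begin{equation}\label{eq:line}
\max_{\tau_k\leq t\leq\tau_{k+1}}\big|Y_t-k\hat\E[\Delta]\big|=o(k).
\end{equation}

Finally let $\ell\in\Z^d$ satisfy $d_\alpha\cdot\ell>0$, and take $F=(\inf_{n\geq1}Y_n\cdot\ell)_+$. It vanishes unless $K=0$, so $\int F\dd\mu=d_\alpha\cdot\ell$ by \eqref{eq:flux}. With $I_t=\inf_{n\geq t}Y_n\cdot\ell$ we have $F\circ\theta^t=I_{t+1}-I_t$. Thus $I_{\tau_k}/k\to c\,d_\alpha\cdot\ell>0$, and \eqref{eq:line} gives $\hat\E[\Delta]\cdot\ell=c\,d_\alpha\cdot\ell$. Such vectors $\ell$ span $\R^d$.
\end{proof}

\begin{lem}\label{lem:hit}
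We have $\Prob_0(H_y<\infty)\to0$ as $|y|\to\infty$.
\end{lem}
\begin{proof}
Fix $z\in\cN$ of positive level, and let $z'\in\cN$. The points $z$ and, for large $k$, $kz+z'+kz$ are possible renewal positions under $\hat\Prob$. So the support of $\Delta$ generates $\Z^d$. The Green function of a transient random walk whose steps generate $\Z^d$, $d\geq2$, vanishes at infinity \cite[\S24]{Spi}. Let $\mathcal G\leq1$ be this function for the steps $\Delta$. Then
\[
\Prob_0(H_y<\infty)\leq\Prob_0(H_y<\tau_1)+\sum_x\hat\Prob(H_x<\tau)\,\E_0[\mathcal G(y-x-Y_{\tau_1})].
\]
As $\sum_x\hat\Prob(H_x<\tau)<\infty$, we conclude by dominated convergence.
\end{proof}

\begin{lem}\label{lem:psi}
Let $\psi(\lambda)=1-\hat\E[s^\tau]$ and $W(\lambda)=\E_0[(\ab+K)s^{\tau_1}]$. Then $\psi\sim c\lambda W$.
\end{lem}
\begin{proof}
Mark each time independently with probability $\lambda$, so that $\psi$ is the probability that $[0,\tau)$ contains a mark. Say that a mark $t$ is $j$-isolated if $(t,t+\tau_{j+1}\circ\theta^t)$ contains no mark. Since $K$ is determined by the path up to $\tau_1$, \eqref{eq:kac} shows that the mean number of $j$-isolated marks in $[0,\tau)$ is $c\lambda s^{-1}W(1-\psi)^j$.

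The last mark of $[0,\tau)$ is $0$-isolated, so $\psi\leq c\lambda s^{-1}W$. On the other hand, the levels of successive $j$-isolated marks increase by more than $j$, and they lie in $[0,\Delta\cdot e_1)$. So for $j\geq1$,
\[
c\lambda s^{-1}W(1-\psi)^j\leq\psi+j^{-1}\hat\E[\Delta\cdot e_1;\ \Delta\cdot e_1>j].
\]
For $j=\lceil\eps/\psi\rceil$ the last term is $o(\psi)$ and $(1-\psi)^j\to e^{-\eps}$. It remains to let $\eps\to0$.
\end{proof}

\subsection{The Green function of a finite graph}

Set
\[
\Phi_{\kappa,r}(\lambda)=
\begin{cases}
\lambda^{\kappa-1}\log^{r-1}(1/\lambda)&\text{if }\kappa<1,\\
\log^r(1/\lambda)&\text{if }\kappa=1,\\
1&\text{if }\kappa>1.
\end{cases}
\]
In this subsection only, we work on a finite directed graph with positive weights, a root $0$ and an absorbing cemetery. It has no multiple edges and no edge from a vertex to itself. Every vertex can be reached from $0$ and leads to the cemetery. We define $\kappa$ and $r$ from the traps of this graph that contain $0$.

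The next lemma sharpens the integrability criterion of \cite{Tou1}. It uses the classical device of sector decomposition \cite{Hepp}.

\begin{lem}\label{lem:finite}
On such a graph, $\E[G]\sim C\,\Phi_{\kappa,r}(\lambda)$ for some $C\in(0,\infty)$.
\end{lem}
\begin{proof}
\emph{First step: coordinates.} For an edge $e$ leaving $x$, let $\xi_e=\log(\max_y\omega(x,y)/\omega_e)$. The vector $\xi$ ranges over a finite union of orthants. On each of them, with $w_e=e^{-\xi_e}$ and $\alpha_x$ the total weight leaving $x$, its density is proportional to
\[
e^{-b(\xi)}\prod_x\Big(\sum_{e\text{ from }x}w_e\Big)^{-\alpha_x},\qquad b(\xi)=\sum_e\alpha_e\xi_e .
\]
Let $f_e$ be the quenched mean number of crossings of $e$, and $f_x=\sum_{e\text{ from }x}f_e$. Then $f$ is a unit flow from $0$ to the cemetery, $\omega_e=f_e/f_x$ and $f_0=1/q$. By the matrix-tree theorem, all these functions are ratios of polynomials in $w$ with non-negative coefficients. So the limits
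\[
\varphi_e(\xi)=\lim_{t\to\infty}t^{-1}\log f_e(t\xi),\qquad\varphi_x=\max_{e\text{ from }x}\varphi_e
\]
exist. Moreover $\xi_e=\varphi_x-\varphi_e$ and $\varphi_0\geq0$.

Cut the orthants into finitely many simplicial cones, on each of which every polynomial involved has one monomial dominating the others. On such a cone $\varphi_0$ is linear. If its generators are $\xi^1,\dots,\xi^n$, write $\xi=\sum_j\log(1/u_j)\xi^j$ with $u\in(0,1]^n$. Then $\omega$ extends continuously to $[0,1]^n$. Up to factors that are continuous and positive on $[0,1]^n$,
\begin{equation}\label{eq:mono}
\text{the density of $u$ is }\prod_ju_j^{b(\xi^j)-1}\quad\text{and}\quad q\text{ is }\prod_ju_j^{\varphi_0(\xi^j)}.
\end{equation}

\emph{Second step: the exponents.} We claim that $\varphi_0=0$ if $\kappa=\infty$, and that otherwise $b\geq\kappa\varphi_0$, with equality exactly when
\begin{equation}\label{eq:chain}
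\xi=\sum_it_i1_{\partial S_i},\qquad t_i\geq0,
\end{equation}
for a chain $S_1\subsetneq S_2\subsetneq\cdots$ of minimal traps containing $0$.

Let $A_h=\{e:\varphi_e>h\}$. Let $\beta_h$ be the total weight of the edges that are not in $A_h$ but have the same tail as an edge of $A_h$. Since $\xi_e=\varphi_x-\varphi_e$, we have $b=\int_\R\beta_h\,\dd h$.

A unit flow is a combination of simple cycles and of simple paths of total weight $1$. There are finitely many simple cycles, so $A_h$ is a union of cycles for $h\geq0$. For $0\leq h<\varphi_0$, the component of $0$ in $A_h$ spans a trap $S(h)$. Thus $\beta_h\geq\kappa$, with equality only if $S(h)$ is minimal and $A_h$ is the set of all edges inside $S(h)$. This proves the inequality.

In the case of equality we also have $\beta_h=0$ for $h\notin[0,\varphi_0)$. Then $\xi=\int_0^{\varphi_0}1_{\partial S(h)}\dd h$, which has the form \eqref{eq:chain}.

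Conversely, let $\xi$ be as in \eqref{eq:chain}. Take a positive unit flow $f^0$, and circulations $f^i$ that are positive exactly on the edges inside $S_i$. The unit flow
\[
f=f^0+\sum_i\exp\Big(t\sum_{j\geq i}t_j\Big)f^i
\]
gives the mean numbers of crossings in the environment $\omega_e=f_e/f_x$, because the linear system for these numbers has a unique solution. As $t\to\infty$ we have $\omega_e\asymp e^{-t\xi_e}$. So $\varphi_0(\xi)=\sum_it_i=b(\xi)/\kappa$, and the claim is proved.

If $\kappa>1$, the claim and \eqref{eq:mono} give $\E[1/q]<\infty$, which is the lemma. Assume now that $\kappa\leq1$.

The vectors $1_{\partial S_i}$ of a chain are linearly independent: some edge goes from $S_i$ to $S_{i+1}\setminus S_i$, and it lies in no $\partial S_j$ with $j>i$. So the set \eqref{eq:chain} is a finite union of cones of largest dimension $r$. On each of our simplicial cones, the non-negative linear function $b-\kappa\varphi_0$ vanishes on a face. Say that this face is generated by $\xi^1,\dots,\xi^p$, normalized by $\varphi_0(\xi^j)=1$. Then $p\leq r$, and $p=r$ for at least one cone.

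\emph{Third step: the integral.} We have
\[
1/G=q+\lambda M_\lambda,\qquad M_\lambda=E^\omega_0[(1-s^T)/\lambda;\ T<\infty]\geq1-q,
\]
so $G\leq2/(q+\lambda)$. Let $J_0(a)=1/(1+a)$ and, for $p\geq1$,
\[
J_p(a)=\int_{[0,1]^p}\frac{(u_1\cdots u_p)^{\kappa-1}}{u_1\cdots u_p+a}\,\dd u
=\int_0^1\frac{x^{\kappa-1}\log^{p-1}(1/x)}{(p-1)!\,(x+a)}\,\dd x .
\]
For $p\geq1$ and $a\to0$, $J_p(a)$ is equivalent to a positive multiple of $\Phi_{\kappa,p}(a)$. The region where some $u_j$ exceeds a fixed $\eps$ contributes only $O(J_{p-1}(a))$.

Fix a cone and let $v=\prod_{j>p}u_j^{\varphi_0(\xi^j)}\leq1$. Leaving aside the factor $\prod_{j>p}u_j^{b(\xi^j)-1}$, the integral of $G$ in $u_1,\dots,u_p$ is at most
\[
Cv^{-1}J_p(\lambda/v)\leq C'v^{-\kappa}\Phi_{\kappa,r}(\lambda).
\]
The function $v^{-\kappa}$ is integrable against that factor, because $b(\xi^j)>\kappa\varphi_0(\xi^j)$ for $j>p$. By dominated convergence we may fix $u_j>0$ for all $j>p$, and the cones with $p<r$ are negligible.

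Let $p=r$ and let $\omega^*$ be the environment at $u_1=\dots=u_r=0$. Its vanishing edges form the support of $\xi^1+\dots+\xi^r$, which is $\bigcup_i\partial S_i$ for some chain. In $\omega^*$ every vertex leads to $0$ or to the cemetery. Indeed, from outside the largest $S_i$ one can reach this set or the cemetery, and from $S_i\setminus S_{i-1}$ one can reach $S_{i-1}$ inside $S_i$ (with $S_0=\{0\}$).

So the time needed to reach $0$ or the cemetery has exponential tails, uniformly near $\omega^*$. Hence $M_\lambda(\omega)$ has a limit in $[1,\infty)$ as $(\omega,\lambda)\to(\omega^*,0)$. By \eqref{eq:mono}, the integral in $u_1,\dots,u_r$ is then equivalent to a positive multiple of $\Phi_{\kappa,r}(\lambda)$.
\end{proof}

\subsection{Only small loops matter}

We return to $\Z^d$ and write $\Phi=\Phi_{\kappa,r}$. All cubes are centred at $0$.

\begin{lem}\label{lem:mass}
For all $J,\eps>0$ there is an $n$ such that $\Prob(m_V(B)<J)\leq\eps$ for all finite sets $B\subset V$ with $\#B>n$.
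\end{lem}
\begin{proof}
Choose $\eta>0$ with $\Prob(\gamma q<\eta)\leq\eps/4$, and an integer $k\geq4J/\eta$. For distinct $x_1,\dots,x_k\in B$, inclusion-exclusion gives
\[
m_V(B)\geq\sum_im_V(x_i)-\sum_{i\neq j}m_V(x_i)P^\omega_{x_i}(H_{x_j}<\infty).
\]
By lemma \ref{lem:rev}(b) and Markov's inequality, with probability at least $1-\eps/2$ half of the $m_V(x_i)$ or more are at least $\eta$. The first sum is then at least $2J$.

Each term of the second sum has mean at most $\E[\gamma^2]^{1/2}\,\Prob_{x_i}(H_{x_j}<\infty)^{1/2}$. If $n$ is large, the $x_i$ can be chosen so far apart that this sum has mean at most $\eps J/2$, by lemma \ref{lem:hit}. Markov's inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:large}
For every $\eps>0$ there is an $n$ such that, for all $\lambda$, the loops that visit more than $n$ sites have mean total weight at most $\eps U(\lambda)$.
\end{lem}
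\begin{proof}
By monotone convergence it is enough to treat the loops inside a cube $V$, with $n$ independent of $V$. Let $\eta\in(0,\frac12)$ and $J>0$, and take $n$ from lemma \ref{lem:mass} for $J$ and $\eps/3$. Set
\[
A=\{y\in V:P_y^\omega(H_0<H_{V^c})\geq\eta\}.
\]
A loop whose set of sites $B$ has more than $n$ elements is of at least one of three kinds.

\emph{Loops with $m_V(B)<J$.} The weight of a given loop is independent of $m_V(B)$. So these loops contribute at most $\eps U/3$.

\emph{Loops with $B\not\subset A$.} From a site of $V\setminus A$, the walk leaves $V$ before hitting $0$ with probability at least $1-\eta$. So an excursion from $0$ reaches $V\setminus A$ before leaving $V$ with probability at most $q_V/(1-\eta)$. Hence $R_V-R_A\leq2\eta q_V$. As $q_VG^A\leq1$,
\[
G^V-G^A=G^VG^A(R_V-R_A)\leq2\eta G^V .
\]
These loops contribute at most $2\eta U$.

\emph{Loops with $B\subset A$ and $m_V(B)\geq J$.} If such a loop exists, the Markov property gives $m_V(0)\geq\eta J$. By lemma \ref{lem:rev}(c) and $U\geq1$, these loops contribute at most
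\[
\frac{\E[m_V(0)G^V]}{\eta J}\leq\frac{\ab+1}{\eta J}\,U .
\]
It remains to take $\eta$ small and then $J$ large.
\end{proof}

A loop with few sites could still go far by using long jumps. The next lemma deals with these loops.

\begin{lem}\label{lem:long}
Fix $n$ and $\eps>0$. If the cube $\Lambda$ is large enough then, for all $\lambda$, the loops that visit at most $n$ sites and leave $\Lambda$ have mean total weight at most $\eps\Phi(\lambda)$.
\end{lem}
\begin{proof}
We may assume that $\cN$ is infinite. Take $\cB_n$ and $\delta_n$ from lemma \ref{lem:gap} in the annex. Choose $\delta\in(0,\delta_n/n^2)$ so small that $n\delta$ plus the sum of the $n$ largest weights $\alpha_z$ is less than $\ab$.

Let $A$ be the set of edges of a loop with at most $n$ sites. Build a finite graph $\Gamma_A$ by giving each $e\in A$ the weight $\alpha'_e=\max(\alpha_e,\delta)$, and by adding at each vertex an edge to the cemetery that brings the total weight to $\ab$. There are finitely many such weighted rooted graphs up to isomorphism.

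A trap $S$ of $\Gamma_A$ is also a trap of $\Z^d$. The number
\[
b=\ab\,\#S-\sum_{e\in A\text{ inside }S}\alpha_e
\]
belongs to $\cB_n$, and $b\geq\beta(S)\geq\kappa$. If $b>\kappa\wedge1$, the weight leaving $S$ in $\Gamma_A$ is at least $b-n^2\delta>\kappa\wedge1$. Otherwise $\kappa\leq1$ and $S$ is minimal. Its edges then have weight at least $\delta_n$, so the weight leaving $S$ in $\Gamma_A$ is $\kappa$. By lemma \ref{lem:finite}, the mean Green function of $\Gamma_A$ is therefore at most $C\Phi(\lambda)$, with $C$ independent of $A$.

For $N\geq1$ we have $(\alpha_e)_N\leq(\alpha_e/\alpha'_e)(\alpha'_e)_N$. By \eqref{eq:polya}, the loops whose set of edges is exactly $A$ have mean total weight at most
\[
C\Phi(\lambda)\prod_{e\in A}\min(1,\alpha_e/\delta).
\]
These products are summable over $A$. Indeed, $A$ contains a spanning tree directed away from $0$, each tree comes from at most $2^{n^2}$ sets $A$, and the sum over trees is finite because $\ab<\infty$. The sets $A$ that leave $\Lambda$ form a tail of this series.
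\end{proof}

\begin{prop}\label{prop:U}
We have $U\sim C_\infty\Phi$ with $C_\infty\in(0,\infty)$. For large cubes $\Lambda$ we have $U_\Lambda\sim C_\Lambda\Phi$, and $C_\Lambda$ increases to $C_\infty$.
\end{prop}
\begin{proof}
Let $\Lambda$ contain all the minimal traps that contain $0$ (lemma \ref{lem:gap}). Apply lemma \ref{lem:finite} to the sites that can be reached from $0$ inside $\Lambda$, with $\Lambda^c$ merged into a cemetery. This gives $U_\Lambda\sim C_\Lambda\Phi$. By lemmas \ref{lem:large} and \ref{lem:long}, for every $\eps>0$ and every large enough $\Lambda$,
\[
U_\Lambda\leq U\leq U_\Lambda+\eps U+\eps\Phi .
\]
So $C_\infty=\sup_\Lambda C_\Lambda$ is finite and $U/\Phi\to C_\infty$.
\end{proof}

\subsection{The walk meets one trap at a time}

In this subsection $\kappa\leq1$, so that $U\to\infty$ and $\lambda U\to0$. Let $\rho=\max_{t\leq\tau_1}|Y_t|$.

\begin{lem}\label{lem:radius}
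If $D=D(\lambda)\to\infty$, then $\E[G\,P_0^\omega(\rho>D)]=o(U)$.
\end{lem}
\begin{proof}
By proposition \ref{prop:U} we may replace $G$ by $G^\Lambda$ for a fixed cube $\Lambda$. Let $\omega^{\rm out}$ consist of the environment outside $\Lambda$ and, for $x\in\Lambda$, of the law of the jump from $x$ conditioned to leave $\Lambda$, when such a jump exists. By the Gamma representation, $\omega^{\rm out}$ is independent of $G^\Lambda$. So it is enough to bound $P_0^\omega(\rho>D)$ by a function of $\omega^{\rm out}$ that tends to $0$ almost surely.

The law of an excursion out of $\Lambda$ depends only on $\omega^{\rm out}$ and on the site $x\in\Lambda$ from which it starts. Almost surely it is infinite with positive probability. Indeed, if $x+z\notin\Lambda$ then the walk can go to $x+kz$ without returning to $\Lambda$, and $\Prob_{x+kz}(H_\Lambda<\infty)\to0$ by lemma \ref{lem:hit}. Let $\eta(\omega^{\rm out})>0$ be the least of these finitely many probabilities.

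Let $J\geq1$ and $\Lambda\subset[-D',D']^d$, with $D'<D$. If $\rho>D$, one of the following occurs:
\begin{itemize}
\item there are more than $J$ excursions;
\item one of the first $J$ excursions is finite and leaves $[-D',D']^d$;
\item one of them is infinite and, viewed as a path, has no renewal time at a level above $D'$ before it leaves $[-D,D]^d$.
\end{itemize}
The first event has probability at most $(1-\eta)^J$. Each of the others has probability at most $J$ times the largest corresponding probability for one excursion. These bounds depend only on $\omega^{\rm out}$. They vanish when $D$, then $D'$, then $J$ go to infinity.
\end{proof}

Let $G(x,y)=\sum_ts^tP_x^\omega(Y_t=y)$, so that $G=G(0,0)$. Let $h_\lambda(y)=E_y^\omega[s^{H_0}]$ and $h_0(y)=P_y^\omega(H_0<\infty)$.

\begin{lem}\label{lem:two}
For every $y$, $\E[G(0,0)\,G(y,y)\,(1-h_\lambda(y))^2]\leq4U^2$.
\end{lem}
\begin{proof}
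We may take $y\neq0$. The sets
\[
B=\{x:E^\omega_x[s^{H_0};H_0<H_y]>\tfrac12\},\qquad B'=\{x:E^\omega_x[s^{H_y};H_y<H_0]>\tfrac12\}
\]
are disjoint, and they contain $0$ and $y$ respectively. Write $y^c=\Z^d\setminus\{y\}$. Stopping an excursion from $0$ when it leaves $B$ gives $R_{y^c}-R_B\leq\frac12(1-R_B)$. Hence
\[
2G^B\geq G^{y^c}=G(0,0)\big(1-E_0^\omega[s^{H_y}]\,h_\lambda(y)\big)\geq G(0,0)(1-h_\lambda(y)).
\]
In the same way, the paths from $y$ to $y$ inside $B'$ have total weight at least $\frac12G(y,y)(1-h_\lambda(y))$.

So the variable in the statement is at most $4\sum s^{|\sigma|+|\sigma'|}\omega_\sigma\omega_{\sigma'}$, where the sum is over all pairs of a loop $\sigma$ and a path $\sigma'$ from $y$ to $y$ with no common site. For such a pair, $\omega_\sigma$ and $\omega_{\sigma'}$ are independent.
\end{proof}

\begin{prop}\label{prop:W}
We have $W\sim\kappa U$, and so $\psi\sim c\kappa\lambda U$.
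\end{prop}
\begin{proof}
Let $\zeta$ be an independent time equal to $t\geq0$ with probability $\lambda s^t$. Then $P_0^\omega(Y_\zeta=y)=\lambda G(0,y)\leq\lambda G(y,y)$. Choose $D\to\infty$ so slowly that $D^d\lambda U\to0$, and set
\[
X=(1-h_\lambda(Y_\zeta))1_{|Y_\zeta|\leq D},\qquad \mathcal E=E^\omega_0[X]+P_0^\omega(\rho>D).
\]
By lemma \ref{lem:two}, $\E[G\,E^\omega_0[X^2]]\leq4(2D+1)^d\lambda U^2=o(U)$. With lemma \ref{lem:radius} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:err}
\E[G\mathcal E]=o(U),\qquad\E[G\sqrt{\mathcal E}]=o(U).
\end{equation}

Let $L<\tau_1$ be the time of the last visit to $0$. We have
\[
sW=\E_0[\ab+K;\ \tau_1<\zeta],\qquad
E_0^\omega[\ab+K;\ L<\zeta]=s\sum_k(\ab+k)qR^k=sqG(\ab+G-1).
\]
On $\{L<\zeta\}$, $K$ equals the number of returns up to time $\zeta$, which is geometric with quenched mean $G-1$. Moreover $P_0^\omega(L<\zeta\leq\tau_1)\leq\mathcal E$, by the Markov property at time $\zeta$ and because $h_\lambda\leq h_0$. So $E^\omega_0[\ab+K;L<\zeta\leq\tau_1]\leq CG\sqrt{\mathcal E}$. As $qG\leq1$ and $U\to\infty$, we obtain
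\begin{equation}\label{eq:W}
W=\E[qG^2]+o(U).
\end{equation}

We now compare $qG^2$ with a derivative. The identity $\sum_yG(0,y)G(y,0)=G+s\,\partial_sG$, together with $G(y,0)=h_\lambda(y)G$, gives
\[
s\,\partial_\lambda(\lambda G)=G\,E_0^\omega[1-h_\lambda(Y_\zeta)].
\]
On the other hand $sqG=P_0^\omega(L<\zeta)=E_0^\omega[1-h_0(Y_\zeta)]$. A return to $0$ from a distance larger than $D$ implies $\rho>D$. Therefore
\[
0\leq s\big(\partial_\lambda(\lambda G)-qG^2\big)=G\,E_0^\omega[(h_0-h_\lambda)(Y_\zeta)]\leq G\mathcal E .
\]
By \eqref{eq:err} and \eqref{eq:W}, $W=U+\lambda U'+o(U)$.

The function $U=\sum_ts^t\,\Prob_0(Y_t=0)$ is convex, and it is regularly varying of index $\kappa-1$ by proposition \ref{prop:U}. The monotone density theorem \cite[\S1.7]{BGT} gives $\lambda U'/U\to\kappa-1$. So $W\sim\kappa U$, and lemma \ref{lem:psi} gives the second statement.
\end{proof}

\subsection{Proof of the theorems}

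\begin{proof}[Proof of theorem \ref{th2}]
Let $\kappa\leq1$. By proposition \ref{prop:U} and Karamata's Tauberian theorem \cite[\S1.7]{BGT}, $\Gamma(2-\kappa)g(n)\sim U(1/n)$. Hence
\begin{equation}\label{eq:an}
a_n\sim\frac{n}{\kappa U(1/n)}\sim\frac{n}{\kappa C_\infty\Phi(1/n)},
\end{equation}
which is the result with $C_\alpha=1/(\kappa C_\infty)$.

If $\kappa>1$, then $U$ is bounded, so $\E_0[K]<\infty$. By \eqref{eq:kac}, $\hat\E[\tau]=c(\ab+\E_0[K])$ is finite. By \eqref{eq:line}, $Y_n/n\to\hat\E[\Delta]/\hat\E[\tau]\neq0$ almost surely.
\end{proof}

\begin{proof}[Proof of theorem \ref{th1}]
By proposition \ref{prop:W} and \eqref{eq:an}, for every $u>0$,
\[
a_n\big(1-\hat\E[e^{-u\tau/n}]\big)=a_n\,\psi(1-e^{-u/n})\to cu^\kappa .
\]
So $n^{-1}\tau_{\lfloor a_nt\rfloor}$ converges in law to $\cS^\kappa_{ct}$ for each $t$. The increments after $\tau_1$ are iid, so the convergence holds for the $J_1$ topology by Skorokhod's theorem (see \cite{Whi}).

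Fix $\eps>0$. By \eqref{eq:line}, almost surely for large $x$, the first time at which the level is at least $x$ lies between the renewal times of indices $\lfloor(1\pm\eps)x/(c\,d_\alpha\cdot e_1)\rfloor$. Since $\cS^\kappa$ has no fixed discontinuity, the finite-dimensional laws of the second process converge. For monotone processes this gives convergence for $M_1$ \cite[\S12.5]{Whi}.

Let $k(t)=\max\{k:\tau_k\leq t\}$. Since $\cS^\kappa$ is strictly increasing, inversion shows that $k(nt)/a_n$ converges in law to $\tilde\cS^\kappa_t/c$, locally uniformly \cite[\S13.6]{Whi}. By \eqref{eq:line} and $\hat\E[\Delta]=c\,d_\alpha$, almost surely
\[
\max_{i\leq t}|Y_i-k(i)\,c\,d_\alpha|=o(k(t)).
\]
This gives the third convergence.
\end{proof}

\begin{proof}[Proof of theorem \ref{th3}]
Here $r=1$, and we compute $C_\Lambda$. By the third step of lemma \ref{lem:finite}, all but an arbitrarily small fraction of $U_\Lambda$ comes from regions of the following type, with $\eta>0$ small and fixed. For some minimal trap $S=\{0,z\}$, the transition probabilities on $\partial S$ are small and their ratios are at least $\eta$, while all other transition probabilities of the finite graph are at least $\eta$. The regions of different traps are disjoint.

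Write $1-\omega(0,z)=xb$ and $1-\omega(z,0)=x(1-b)$. As $x\to0$, the density of $(x,b)$ is equivalent to
\[
\frac{\Gamma(\ab)^2}{\Gamma(\alpha_z)\Gamma(\alpha_{-z})\Gamma(\kappa)}\,x^{\kappa-1}
\]
times the Beta$(\ab-\alpha_z,\ab-\alpha_{-z})$ density of $b$. The laws of the jumps from $0$ and from $z$ conditioned to leave $S$ are independent of $(x,b)$. Mixing them in the proportions $b$ and $1-b$, with $b$ of this Beta law, gives the Dirichlet law at the merged vertex.

Let $G_{z,\Lambda}$ be defined like $G_z$, for the walk killed outside $\Lambda$. Uniformly on our region, $q_\Lambda\sim x/G_{z,\Lambda}$ and $M_\lambda\to2$ as $x,\lambda\to0$. Moreover, for fixed $\eps>0$,
\[
\int_0^\eps\frac{x^{\kappa-1}\,\dd x}{x/G_{z,\Lambda}+2\lambda}\sim G_{z,\Lambda}^\kappa\times
\begin{cases}\Gamma(\kappa)\Gamma(1-\kappa)(2\lambda)^{\kappa-1}&\text{if }\kappa<1,\\ \log(1/\lambda)&\text{if }\kappa=1.\end{cases}
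\]
Let $\eta\to0$, and then let $\Lambda$ increase to $\Z^d$. By monotone convergence, $C_\infty=2^{\kappa-1}\Gamma(1-\kappa)\Theta$ if $\kappa<1$, and $C_\infty=\Theta$ if $\kappa=1$. We conclude with $C_\alpha=1/(\kappa C_\infty)$.
\end{proof}

\section{Annex}
\subsection{Minimal traps}

\begin{lem}\label{lem:gap}
Let $\cB_n$ be the set of numbers $j\ab-w$, where $1\leq j\leq n$ and $w$ is a sum of at most $n^2$ weights $\alpha_z$, repetitions being allowed.
\begin{enumerate}
\item[(a)] There is $\delta_n>0$ such that $\cB_n$ does not meet $(\kappa\wedge1,(\kappa\wedge1)+\delta_n)$, and such that every edge inside a minimal trap with at most $n$ sites has weight at least $\delta_n$.
\item[(b)] If $\kappa<\infty$, the number of minimal traps containing $0$ is positive and finite.
\end{enumerate}
\end{lem}
\begin{proof}
Since the weights are summable, every sequence of weights has a non-increasing subsequence. So the same holds for the sums $w$, and $\cB_n$ is well-ordered. In particular $\cB_n$ has a gap to the right of every real number. If $e$ lies inside a minimal trap with at most $n$ sites, then $\kappa+\alpha_e\in\cB_n$. This proves (a).

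Take linearly independent $z,z'\in\cN$. A finite set $S$ meets at most $\beta(S)/\alpha_z$ cosets of $\Z z$ and at most $\beta(S)/\alpha_{z'}$ cosets of $\Z z'$. So $\#S\leq\beta(S)^2/(\alpha_z\alpha_{z'})$. The traps with $\beta(S)\leq\kappa+1$ thus have at most $n$ sites, for some $n$, and their values of $\beta$ lie in $\cB_n$. So the infimum $\kappa$ is attained. By (a), minimal traps use only finitely many jumps, which gives (b).
\end{proof}

\subsection{Proof of lemma \ref{lem:trans}}

Our assumptions are invariant under automorphisms of $\Z^d$, and the statement is homogeneous in $\ell$. So we may take $\ell=e_1$. Let $\mathcal A$ be the event that the level is bounded below and unbounded above.

\emph{The event $\mathcal A$ has positive probability.} Write $z_1=z\cdot e_1$ and consider the slab of levels $1,\dots,n$. Set
\[
F_n^+=\sum_z\alpha_z\sum_{1\leq j\leq z_1\wedge n}\Prob_{je_1}(\text{the walk leaves the slab at a level above }n).
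\]
This is the mean mass per unit area that crosses the slab upwards. Define $F_n^-$ in the same way for downward crossings.

Apply lemma \ref{lem:rev}(a) to $V=[1,n]\times[-w,w]^{d-1}$, and compare the mass that enters from the levels $\leq0$ with the mass that leaves towards them. The edges between $V$ and the rest of the slab have total weight $o(w^{d-1})$. Dividing by $(2w+1)^{d-1}$ and letting $w\to\infty$, we get
\begin{equation}\label{eq:balance}
F_n^+-F_n^-=\sum_z\alpha_z\big((z_1)_+\wedge n-(z_1)_-\wedge n\big)\xrightarrow[n\to\infty]{}d_\alpha\cdot e_1 .
\end{equation}
By dominated convergence,
\begin{equation}\label{eq:Fplus}
\lim_nF_n^+=\sum_z\alpha_z\sum_{1\leq j\leq z_1}\Prob_{je_1}(\mathcal A,\ \text{all levels are}\geq1)
=\ab\,\E_0\Big[\Big(\inf_{n\geq1}Y_n\cdot e_1\Big)_+;\ \mathcal A\Big].
\end{equation}
The last equality holds because the paths involved leave $0$ only once. By \eqref{eq:balance} this limit is positive. So $\Prob_0(\mathcal A)>0$ and $\Prob(q>0)>0$.

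If $0$ is recurrent in $\omega$, so is every $z\in\cN$. Thus the event $\{q=0\}$ is contained in its translate by $z$. By ergodicity, $q>0$ almost surely.

\emph{The event $\mathcal A$ has probability one.} Set
\[
h(x)=P_x^\omega(\mathcal A),\qquad v(x)=\sum_y\omega(x,y)(h(y)-h(x))^2 .
\]
The process $h(Y_n)$ is a martingale in $[0,1]$, so $E_y^\omega[\sum_nv(Y_n)]\leq1$ for every $y$. Hence, for a large cube $V$,
\[
\sum_{x\in V}\E[m_V(x)v(x)]\leq\sum_{e\text{ entering }V}\alpha_e=o(\#V).
\]
Suppose that $\Prob(v(0)>\eps)\geq2\eps$ for some $\eps>0$, and choose $\eta>0$ with $\Prob(\gamma q<\eta)\leq\eps$. By lemma \ref{lem:rev}(b), each term on the left is at least $\eps^2\eta$, which is a contradiction.

So $v=0$ almost surely, and $h$ is constant along edges. By ergodicity $h$ is a deterministic constant. Since $h(Y_n)\to1_{\mathcal A}$ and $\Prob_0(\mathcal A)>0$, this constant is $1$.

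In particular the level is almost surely bounded below, so $F_n^-\to0$ by dominated convergence. Now \eqref{eq:balance} and \eqref{eq:Fplus} give \eqref{eq:flux}.\qed

\begin{thebibliography}{99}
\bibitem{Aar} J.~Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Amer. Math. Soc., 1997.
\bibitem{BGT} N.~Bingham, C.~Goldie and J.~Teugels. \emph{Regular Variation}. Cambridge Univ. Press, 1987.
\bibitem{Bou} \'E.~Bouchet. Sub-ballistic random walk in Dirichlet environment. \emph{Electron. J. Probab.}, 18(58), 2013.
\bibitem{BRS} \'E.~Bouchet, A.~Ram\'irez and C.~Sabot. Sharp ellipticity conditions for ballistic behavior of random walks in random environment. \emph{Bernoulli}, 22:969--994, 2016.
\bibitem{ESZ} N.~Enriquez, C.~Sabot and O.~Zindy. Limit laws for transient random walks in random environment on $\mathbb Z$. \emph{Ann. Inst. Fourier}, 59:2469--2508, 2009.
\bibitem{FK1} A.~Fribergh and D.~Kious. Local trapping for elliptic random walks in random environments in $\mathbb Z^d$. \emph{Probab. Theory Relat. Fields}, 165:795--834, 2016.
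\bibitem{FK2} A.~Fribergh and D.~Kious. Scaling limits for sub-ballistic biased random walks in random conductances. arXiv:1601.00889.
\bibitem{Hepp} K.~Hepp. Proof of the Bogoliubov--Parasiuk theorem on renormalization. \emph{Comm. Math. Phys.}, 2:301--326, 1966.
\bibitem{KKS} H.~Kesten, M.~Kozlov and F.~Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.}, 30:145--168, 1975.
\bibitem{Per} A.~Perrel. Preprint on stable fluctuations of random walks in Dirichlet environment in dimension $d\geq3$.
\bibitem{PS} A.~Perrel and C.~Sabot. Preprint on the invariant measure viewed from the particle for two-dimensional random walks in Dirichlet environment.
\bibitem{Pou} R.~Poudevigne-Auboiron. Limit theorem for sub-ballistic random walks in Dirichlet environment in dimension $d\geq3$. arXiv:1909.03866.
\bibitem{Sab1} C.~Sabot. Random walks in random Dirichlet environment are transient in dimension $d\geq3$. \emph{Probab. Theory Relat. Fields}, 151:297--317, 2011.
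\bibitem{Sab2} C.~Sabot. Random Dirichlet environment viewed from the particle in dimension $d\geq3$. \emph{Ann. Probab.}, 41:722--743, 2013.
\bibitem{ST1} C.~Sabot and L.~Tournier. Reversed Dirichlet environment and directional transience of random walks in Dirichlet environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 47:1--8, 2011.
\bibitem{ST2} C.~Sabot and L.~Tournier. Random walks in Dirichlet environment: an overview. \emph{Ann. Fac. Sci. Toulouse Math.}, 26:463--509, 2017.
\bibitem{Slo1} D.~Slonim. Random walks in Dirichlet random environments on $\mathbb Z$ with bounded jumps. arXiv:2104.14950.
\bibitem{Slo2} D.~Slonim. Directional transience of random walks in random environments with bounded jumps. arXiv:2108.11424.
\bibitem{Spi} F.~Spitzer. \emph{Principles of Random Walk}, 2nd ed. Springer, 1976.
\bibitem{SZ} A.-S.~Sznitman and M.~Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.}, 27:1851--1869, 1999.
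\bibitem{Tou1} L.~Tournier. Integrability of exit times and ballisticity for random walks in Dirichlet environment. \emph{Electron. J. Probab.}, 14:431--451, 2009.
\bibitem{Tou2} L.~Tournier. Asymptotic direction of random walks in Dirichlet environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 51:716--726, 2015.
\bibitem{Whi} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\bibitem{ZM} M.~Zerner and F.~Merkl. A zero-one law for planar random walks in random environment. \emph{Ann. Probab.}, 29:1716--1732, 2001.
\end{thebibliography}

\end{document}
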